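# Higher spans and the Eilenberg–Zilber theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gödicke, Ho and Stern proved that oplax functor categories into the $(\infty,\infty)$-category of spans are again categories of spans. We give a short, elementary proof. The Alexander–Whitney and Eilenberg–Zilber maps, with sums replaced by finite limits, are explicit inverse equivalences. One shelling of the Alexander–Whitney subdivision of a simplex matches the limit conditions on the two sides.

## 1. The theorem

### Definitions

"Category" means $(\infty,1)$-category, and $\mathcal C$ is always a category with finite limits. Such categories and the left exact functors form $\mathrm{Cat}^{\rm lex}$. The following definitions are those of [GHS].

A *decorated simplicial set* is a simplicial set with a set of *thin* simplices of positive dimension, containing the degenerate ones. Write $\Delta^n_\flat$ and $\Delta^n_\sharp$ for the minimal and maximal decorations, and $\Delta^n_+$ for $\Delta^n_\flat$ with its top simplex made thin. A *complicial set* is a decorated simplicial set with three extension properties.

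- **Horns.** Maps extend along $\Lambda^n_k\to\Delta^n_k$ for $n\ge1$ and $0\le k\le n$. Here a nondegenerate simplex is thin if it contains $\{k-1,k,k+1\}\cap[n]$.
- **Thinness.** For $n\geq 2$, a map from $\Delta^n_k$ that sends the faces $d_{k\pm1}$ (those that exist) to thin simplices also sends $d_k$ to a thin simplex.
- **Saturation.** Maps extend along $\Delta^l_\flat\star\Delta^3_{\rm eq}\to\Delta^l_\flat\star\Delta^3_\sharp$ for $l\ge-1$. The nondegenerate thin simplices of $\Delta^3_{\rm eq}$ are $02$, $13$ and those of dimension at least $2$. A join of simplices is thin if either factor is.

Complicial sets present the category $\mathrm{Cat}_\infty$ of $(\infty,\infty)$-categories. The *Gray product* $X\otimes Y$ is $X\times Y$, where a $k$-simplex $(x,y)$ is thin if, for every $0\le p\le k$, either $x|_{[0,p]}$ or $y|_{[p,k]}$ is thin. The right adjoint of $-\otimes\mathcal D$ on $\mathrm{Cat}_\infty$ is $\mathrm{Fun}^{\rm oplax}(\mathcal D,-)$.

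For a finite poset $Z$, let $\operatorname{sd}Z$ be the poset of nonempty chains, with an arrow from each chain to each of its subchains. Extend $[n]\mapsto\operatorname{sd}[n]$ to simplicial sets by colimits. The resulting functor preserves monomorphisms. The *parity classes* of a chain are its set of vertices in even position and its set of vertices in odd position.

Let $F\colon\operatorname{sd}X\to\mathcal C$. A simplex $s\colon\Delta^k\to X$ with $k\ge1$ is *Segal* for $F$ if, for both parity classes $I\subset[k]$, the cube
$$J\longmapsto (F\circ\operatorname{sd}s)([k]\setminus J),\qquad J\subset I,$$
is a limit cube. For decorated $X$, call $F$ *cartesian* if every thin simplex is Segal. Cartesian functors form a full subcategory $\mathrm{Cart}(X,\mathcal C)\subset\mathrm{Fun}(\operatorname{sd}X,\mathcal C)$, closed under finite limits.

The decorated simplicial set $\mathrm{Span}_\infty(\mathcal C)$ has the functors $\operatorname{sd}[n]\to\mathcal C$ as its $n$-simplices. Such a functor is thin if the top simplex is Segal. Thus maps $X\to\mathrm{Span}_\infty(\mathcal C)$ are exactly the cartesian functors on $\operatorname{sd}X$.

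Let $t\Delta$ be the full subcategory of decorated simplicial sets on the $\Delta^n_\flat$ and $\Delta^n_+$. Let $\mathrm{SD}\colon\mathrm{Cat}_\infty\to\mathrm{Cat}$ be the left Kan extension of $\operatorname{sd}$ along $t\Delta\to\mathrm{Cat}_\infty$. A functor on $\mathrm{SD}(\mathcal D)$ is *cartesian* if its restriction along every $\Delta^n_+\to\mathcal D$ (a lax simplex with invertible top cell) is cartesian.

**Theorem** ([GHS, Theorems A and B]). *$\mathrm{Span}_\infty(\mathcal C)$ is a complicial set, and there is an equivalence*
$$\mathrm{Fun}^{\rm oplax}(\mathcal D,\mathrm{Span}_\infty(\mathcal C))\simeq\mathrm{Span}_\infty\big(\mathrm{Fun}^{\rm cart}(\mathrm{SD}(\mathcal D),\mathcal C)\big),$$
*natural in $\mathcal D\in\mathrm{Cat}_\infty$ and $\mathcal C\in\mathrm{Cat}^{\rm lex}$.*

### Previous work and what is new

Barwick [Ba] constructed $(\infty,1)$-categories of spans, and Haugseng [Ha] constructed $(\infty,n)$-categories of iterated spans. In dimension one, functors into spans are described by twisted arrow categories [HHLN]. The theorem above is due to Gödicke, Ho and Stern, and has since been applied in [HN]. I know of no proof other than theirs.

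Their proof has two long parts.

1. They show that $\operatorname{sd}([n]\times[m])$ localizes onto a poset of rectilinear paths. This uses 2-categorical straightening and a comparison of strict and weak Gray products of truncated orientals [GHS, §4 and Appendix A].
2. They transport the Segal conditions across this localization. This uses auxiliary "hyper Segal cubes", a case analysis of three kinds of paths, and separate treatment of the different decorations [GHS, §5].

What is new here is the proof, which needs neither part. In §3 we write down two functors and check directly that they are inverse, for all decorations at once. The description of mapping spaces into spans [GHS, Theorem C], an input to their argument, becomes a formal consequence. No result of [GHS] is used. In §5 we also recover the identification with the colimit of Haugseng's categories, so the theorem holds for that definition of $\mathrm{Span}_\infty$ too.

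The two functors are modelled on the classical chain maps [EM]. The "corners" and "hooks" below are Verity's mediators and cylinders [V1], and also appear in [GHS]. Lemma 1 is a form of the usual cube lemmas (compare [Wa]). Proposition 3 shortens the argument of [GHS, §3].

### Background used

Besides pointwise Kan extensions and cofinality [HTT, Chapter 4], §§2–4 use four general facts.

- **(F1)** Complicial sets are the fibrant objects of a cartesian model structure whose cofibrations are the monomorphisms. The maps $\Delta^b_\sharp\to\Delta^0$ are weak equivalences, and $\mathrm{Map}(X,E)\simeq\mathrm{Hom}(\Delta^\bullet_\sharp\times X,E)$ for fibrant $E$ [V2, OR].
- **(F2)** The Gray product preserves weak equivalences, and the induced product on $\mathrm{Cat}_\infty$ has right adjoints in each variable [ORV].
- **(F3)** If an endofunctor $L$ of simplicial sets preserves colimits and monomorphisms, then $\mathrm{Fun}(LX,\mathcal C)\simeq\lim_{\Delta^n\to X}\mathrm{Fun}(L\Delta^n,\mathcal C)$. This is the standard Reedy argument over the category of simplices [Hi, §15.10].
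- **(F4)** Suppose a natural transformation of $\mathrm{Cat}$-valued functors has componentwise right adjoints and invertible Beck–Chevalley maps. Then the right adjoints form a natural transformation [HA, Corollary 4.7.4.18].

## 2. Expansions

Call the elements of $\operatorname{sd}Z$, or of a product of two such posets, *cells*. A *complex* is a set of cells closed under passing to faces. We identify a cell with the complex of its faces, so a union of cells means a union of complexes. The chain spanned by chains $A$ and $B$ is written $A\vee B$.

Let $F$ be a functor from a complex to $\mathcal C$. For a subcomplex $K$, put $F(K)=\lim_KF$. On a cell this is the given value. The nerve of a union of complexes is the pushout of their nerves, so
$$F(K\cup L)\simeq F(K)\times_{F(K\cap L)}F(L).\tag{1}$$
Write $K\nearrow L$ if $K\subset L$ and $F(L)\to F(K)$ is invertible. These inclusions satisfy two-out-of-three.

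**Lemma 1.** *Let $K$ be a complex, and let $\mathcal U$ be a set of cells containing every nonempty intersection of two of its members. If $K\cap c\nearrow c$ for all $c\in\mathcal U$, then $K\nearrow K\cup\bigcup\mathcal U$.*

*Proof.* We have $K\cap L\nearrow L$ for every union $L$ of $r$ members of $\mathcal U$. This follows from (1) by induction on $r$, since the last member meets the union of the others in a union of at most $r-1$ members. Now apply (1) to $K\cup L$. ∎

For a chain $U$, let $\partial_IU$ be the complex of faces that omit some element of $I\cap U$. If $\varnothing\ne I\subsetneq U$, the faces $U\setminus J$ with $\varnothing\neq J\subset I$ form an initial subposet of $\partial_IU$, because each face in $\partial_IU$ lies in a smallest one of them. Hence **$U$ is Segal if and only if $\partial_IU\nearrow U$ for both parity classes $I$.**

**Lemma 2.** *Let $T$ be a set of at least two consecutive vertices of a chain $U$. The following are equivalent.*

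1. *Every $V$ with $T\subset V\subset U$ is Segal.*
2. *$\partial_IV\nearrow V$ for every such $V$ and both parity classes $I$ of $T$.*

*Proof.* By induction on $|U|$, we may assume that both conditions hold for $V\ne U$. A parity class $I'$ of $U$ meets $T$ in a parity class $I$ of $T$. Lemma 1, applied to the cells $U\setminus J$ with $\varnothing\ne J\subset I'\setminus T$, gives $\partial_IU\nearrow\partial_{I'}U$. Conclude by two-out-of-three. ∎

Taking $|T|=2$ shows that degenerate simplices are always Segal. It also shows that a functor is cartesian on $\Delta^n_\sharp$ exactly when it inverts all arrows.

**Proposition 3.** *$\mathrm{Span}_\infty(\mathcal C)$ is a complicial set.*

*Proof.* Put $U=[n]$, $T=\{k-1,k,k+1\}\cap U$ and $N=T\setminus k$. By Lemma 2, $F$ is cartesian on $\Delta^n_k$ if and only if
$$V\setminus k\nearrow V\quad\text{and}\quad\partial_NV\nearrow V\qquad\text{for all }V\supset T.\tag{2}$$
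The same holds on $\Lambda^n_k$, with $V\ne U$. In either case Lemma 1 gives
$$\partial_NU\nearrow\partial_{N\cup J}U\qquad\text{for all }J\subset U\setminus T.\tag{3}$$

*Horns.* Extend $F$ to a limit cone on $(\operatorname{sd}\Lambda^n_k)^\triangleleft$. Precompose with the map from $\operatorname{sd}[n]$ that sends both $U$ and $U\setminus k$ to the cone point. Then $U\setminus k\nearrow U$, and $\partial_NU\nearrow\partial_{U\setminus k}U\nearrow U$ by (3) and the construction. So (2) holds.

*Thinness.* Let $I$ be a parity class of $U\setminus k$, and put $J=I\setminus N$. Let $a$ be the element of $N\cap I$ and $b$ the element of $N\setminus I$. Then
$$\partial_I(U\setminus k)\ \nearrow\ \partial_I(U\setminus k)\cup\partial_JU\ \nearrow\ \partial_IU\ \nearrow\ \partial_{N\cup J}U\ \nearrow\ U.$$
The first step follows from Lemma 1 and (2), and the last from (2) and (3). The second attaches $U\setminus a$ along $\partial_{J\cup\{k\}}(U\setminus a)$, and the third attaches $U\setminus b$ along $\partial_I(U\setminus b)$. Both faces are Segal, and in each case the subscript is a parity class of the face. (If $k=0$ or $n$, one of $a,b$ is absent and its step is an equality.) Since $U\setminus k\nearrow U$, we get $\partial_I(U\setminus k)\nearrow U\setminus k$.

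*Saturation.* By Lemma 2, $F$ is cartesian on $\Delta^l_\flat\star\Delta^3_{\rm eq}$ if and only if $F(W\vee-)$ is cartesian on $\Delta^3_{\rm eq}$ for every $W\subset[l]$, possibly empty. The same holds for $\Delta^3_\sharp$. So it suffices to show that $V\nearrow0123$ for all $V$ when $F$ is cartesian on $\Delta^3_{\rm eq}$.

We have $0\nearrow02\nearrow012$. Base change of $1\nearrow13\nearrow123$ along Segal squares gives $01\nearrow013\nearrow0123$. Two-out-of-six for $0\subset01\subset012\subset0123$ now settles $V=0,01,012,013$. Symmetry settles $3,23,123,023$. The relations $ac\nearrow abc$, $2\nearrow02$ and $1\nearrow13$ settle $02,03,13,2,1$. Finally, $12\nearrow012$ is a base change of $1\nearrow01$. ∎

## 3. The Eilenberg–Zilber equivalence

In this section $X$ and $Y$ are $\Delta^n$ and $\Delta^m$ with arbitrary decorations. Let $Z=[n]\times[m]$, with projections $x$ and $y$. Define
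$$\pi\colon\operatorname{sd}Z\to\operatorname{sd}[n]\times\operatorname{sd}[m],\qquad\pi\sigma=(x\sigma,y\sigma).$$
Let $P\subset\operatorname{sd}Z\times\operatorname{sd}Z$ be the complex of pairs $(A,B)$ with $\max A\le\min B$, and define $u\colon P\to\operatorname{sd}Z$ by $u(A,B)=A\vee B$. If we number the vertices of a chain $\sigma$ by $[k]$, the preimage of the complex $\sigma$ is
$$u^{-1}\sigma=C_0\cup\dots\cup C_k,\qquad C_p=[0,p]\times[p,k].$$
This is the Alexander–Whitney subdivision of $\sigma$.

Let $F\colon\operatorname{sd}[n]\times\operatorname{sd}[m]\to\mathcal C$ and $G\colon\operatorname{sd}Z\to\mathcal C$. Define $\bar F\colon P\to\mathcal C$ by $\bar F(A,B)=F(xA,yB)$. Our two functors are the right Kan extensions $\Phi F=u_*\bar F$ and $\Psi G=\pi_*G$. Explicitly, for a complex $K\subset\operatorname{sd}Z$ and faces $S\subset[n]$, $R\subset[m]$,
$$\boxed{\ \Phi F(K)=\bar F(u^{-1}K),\qquad\Psi G(S,R)=G(\operatorname{sd}(S\times R)).\ }$$
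For example, if $n=m=1$, the value of $\Phi F$ on the diagonal edge is the composite span $F(0,01)\times_{F(0,1)}F(01,1)$.

A step of a chain in $Z$ is an *$x$-step* if only $x$ increases, a *$y$-step* if only $y$ increases, and *diagonal* otherwise. A *corner* is a vertex entered by a $y$-step and left by an $x$-step. A *hook* is a chain with no corner and no diagonal step, so it consists of $x$-steps followed by $y$-steps. Every cell $(S,R)$ is the image under $\pi$ of a unique hook.

### The limit conditions agree

**Proposition 4.** *$F$ is cartesian in each variable if and only if $\Phi F$ is cartesian on $X\otimes Y$.*

*Proof.* Fix a chain $\sigma\cong[k]$ with $k\ge1$. The symbol $\nearrow$ refers to $\bar F$. For a parity class $I\subset[k]$, put
$$\partial_IC_p=\big(\partial_I[0,p]\times[p,k]\big)\cup\big([0,p]\times\partial_I[p,k]\big).$$
Call $C_p$ *Segal* if $\partial_IC_p\nearrow C_p$ for both $I$. We need two observations.

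*(a) Products.* Let $p\geq 1$, and suppose $[0,p]$ is Segal for $\bar F(-,B)$ for every proper face $B$ of $[p,k]$. Lemma 1, applied to the cells $[0,p]\times B$ with $B\in\partial_I[p,k]$, gives $\partial_I[0,p]\times[p,k]\nearrow\partial_IC_p$. Hence $C_p$ is Segal if and only if $[0,p]$ is also Segal for $\bar F(-,[p,k])$. The same holds with the factors exchanged.

*(b) Shelling.* Start from $u^{-1}\partial_I\sigma$. Attach the $C_p$ with $p\notin I$ in any order, and then those with $p\in I$ in any order. We claim that each $C_p$ meets the preceding complex exactly in $\partial_IC_p$.

Say that $(A,B)$ *omits* $i$ if neither $A$ nor $B$ contains $i$. The starting complex consists of the cells that omit some element of $I$.

- If $p\notin I$, the faces of $C_p$ in the starting complex are exactly those in $\partial_IC_p$. A common face with another $C_r$, $r\notin I$, is among them, since it omits an element of $I$ between $p$ and $r$.
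- If $p\in I$, a face of $C_p$ with $p\notin A\cap B$ lies in $\partial_IC_p$. It also lies in $C_{p-1}$ or $C_{p+1}$, which is already attached. A face with $p\in A\cap B$ lies in no other $C_r$, and it lies in $\partial_IC_p$ exactly when it omits an element of $I$.

This proves the claim.

Now suppose that $F$ is cartesian in each variable and $\sigma$ is thin. For each $p$, either $x|_{[0,p]}$ or $y|_{[p,k]}$ is thin, so $C_p$ is Segal by (a). By (b), $u^{-1}\partial_I\sigma\nearrow u^{-1}\sigma$. This says that $\sigma$ is Segal for $\Phi F$.

Conversely, suppose that $\Phi F$ is cartesian. Let $S$ be a nondegenerate thin $p$-simplex of $X$. We show by induction on $|R|$ that $S$ is Segal for $F(-,R)$. The argument in the other variable is symmetric.

Let $\sigma$ be the hook over $(S,R)$. By (a) and induction, it suffices to show that $C_p$ is Segal. The simplex $x|_{[0,r]}$ is degenerate for $r>p$, and $y|_{[r,k]}$ is degenerate for $r<p$. Therefore $\sigma$ is thin, and every $C_r$ with $r\ne p$ is Segal by (a).

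In the shelling, attach $C_p$ first if $p\notin I$ and last if $p\in I$. Let $K$ be the complex preceding it. Since $\sigma$ is Segal for $\Phi F$, two-out-of-three gives $K\nearrow K\cup C_p$.

Define a retraction $\rho\colon K\cup C_p\to C_p$ by applying $\min(-,p)$ to the vertices of $A$ and $\max(-,p)$ to those of $B$. Then $\bar F\rho=\bar F$, because $x$ is constant on $[p,k]$ and $y$ is constant on $[0,p]$.

Moreover $\rho(K)\subset\partial_IC_p$. Indeed, if $(A,B)\in K$ omits an element of $I\setminus p$, so does its image. Otherwise $p\in I$ and $p\notin A\cap B$. Then $\max A<p$ or $\min B>p$, and $\rho$ preserves this condition.

Thus $\bar F(C_p)\to\bar F(\partial_IC_p)$ is a retract of the equivalence $\bar F(K\cup C_p)\to\bar F(K)$, and is invertible. ∎

### The two functors are inverse

A chain with a corner is thin in $X\otimes Y$, whatever the decorations. Call $G$ *admissible* if every chain with a corner is Segal. Cartesian functors on $X\otimes Y$ are admissible. So is every $\Phi F$, by Proposition 4 for the minimal decorations.

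If $G$ is admissible and $v$ is a corner of $\sigma$ with neighbours $v^-<v<v^+$, Lemma 2 gives
$$G(\sigma\setminus v)\xleftarrow{\ \simeq\ }G(\sigma)\xrightarrow{\ \simeq\ }G(\sigma\setminus v^-)\times_{G(\sigma\setminus\{v^-,v^+\})}G(\sigma\setminus v^+).\tag{4}$$

**Proposition 5.** *$\Phi$ and $\Psi$ are inverse equivalences between $\mathrm{Fun}(\operatorname{sd}[n]\times\operatorname{sd}[m],\mathcal C)$ and the category of admissible functors.*

*Proof.* Since $(xA,yB)$ is a face of $\pi(A\vee B)$, there is a map $u^*\pi^*F\to\bar F$. Let $\eta\colon\pi^*F\to\Phi F$ be its adjoint. For a chain $\sigma$ with vertices $(x_i,y_i)$, define its *hull*
$$h\sigma=\{(x_i,y_j):i\le j\}\subset Z.$$
The hull of a hook is $x\sigma\times y\sigma$. We prove three claims.

**(i) $\eta$ is invertible on hooks.** Let $\sigma$ be a hook with $p$ $x$-steps. Starting from $C_p$, attach $C_{p+1},\dots,C_k$ and then $C_{p-1},\dots,C_0$. Each $C_r$ is attached along a single face: $[0,r-1]\times[r,k]$ if $r>p$, and $[0,r]\times[r+1,k]$ if $r<p$. The functor $\bar F$ sends the arrow from $C_r$ to this face to an identity. So $C_p\nearrow u^{-1}\sigma$. The composite $F(\pi\sigma)\to\Phi F(\sigma)\to\bar F(C_p)$ is the identity, which proves (i).

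**(ii) If $G$ is admissible, then $\sigma\nearrow\operatorname{sd}(h\sigma)$.** Delete the points of $h\sigma\setminus\sigma$ one at a time, in decreasing order of $y-x$. Let $Q$ be the remaining set and $v=(x_i,y_j)$, $i\leq j$, the next point to delete. Since $v\notin\sigma$, we have $x_i<x_j$ and $y_i<y_j$.

Put $v^-=(x_i,y')$ and $v^+=(x',y_j)$, where $y'$ is the predecessor of $y_j$ in $y\sigma$ and $x'$ is the successor of $x_i$ in $x\sigma$. Both points lie in $h\sigma$ and have smaller $y-x$ than $v$, so they lie in $Q$.

Every $w<v$ in $Q$ satisfies $w\le v^-$. Otherwise $w=(a,y_j)$ with $a<x_i$. Such a point has larger $y-x$ than $v$, so it lies in $\sigma$, yet it is incomparable with $(x_i,y_i)$. Symmetrically, every $w>v$ in $Q$ satisfies $w\ge v^+$.

So every chain in $Q$ through $v$ extends to one containing $v^-,v,v^+$, in which $v$ is a corner. Lemma 1 applied to these chains, with the first equivalence in (4), gives $\operatorname{sd}(Q\setminus v)\nearrow\operatorname{sd}Q$.

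**(iii) A map of admissible functors that is invertible on hooks is invertible.** We check this at $\sigma$ by induction on $|h\sigma|$. If $\sigma$ is not a hook, it has a corner or a diagonal step. Inserting the corner $(x_i,y_{i+1})$ into a diagonal step changes neither the hull nor, by (4), the values. So assume that $\sigma$ has a corner $v$.

Let $v^-=(x_c,y_c)$. If $v^-=(x_i,y_j)$ with $i\le j$, then $j\le c$, because $y_{c+1}>y_c$. Then $x_i\leq x_j\leq x_c=x_i$, which forces $j=c$. Hence $v^-\notin h(\sigma\setminus v^-)$. Symmetrically, $v^+\notin h(\sigma\setminus v^+)$. So the three chains in the pullback in (4) have smaller hulls, and induction applies.

Now consider the map $F\to\Psi\Phi F$ adjoint to $\eta$. For a hook $\sigma$, the composite
$$F(\pi\sigma)\to\Psi\Phi F(\pi\sigma)=\Phi F(\operatorname{sd}h\sigma)\to\Phi F(\sigma)$$
is $\eta_\sigma$. By (i) and (ii), $F\simeq\Psi\Phi F$.

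For admissible $G$, put $G^h(\sigma)=G(\operatorname{sd}h\sigma)$. We have $xA\times yB\subset h(A\vee B)$ for $(A,B)\in P$, so restriction gives natural maps
$$G\longleftarrow G^h\longrightarrow\Phi\Psi G.$$
The left map is invertible by (ii), so $G^h$ is admissible. On hooks, the right map is $\eta$ for $\Psi G$. It is therefore invertible by (i) and (iii). ∎

## 4. Proof of the theorem

It remains to pass from simplices to arbitrary objects.

**Proposition 6.** *There is an equivalence*
$$\mathrm{Cart}(X\otimes Y,\mathcal C)\simeq\mathrm{Cart}(X,\mathrm{Cart}(Y,\mathcal C)),$$
*natural in the decorated simplicial sets $X,Y$ and in $\mathcal C\in\mathrm{Cat}^{\rm lex}$.*

*Proof.* The right side consists of the functors on $\operatorname{sd}X\times\operatorname{sd}Y$ that are cartesian in each variable. For decorated simplices, Propositions 4 and 5 say that $\Psi$ is such an equivalence.

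We check that $\Psi=\pi_*$ is natural in $([n],[m],\mathcal C)$. Its left adjoint $\pi^*$ is natural, so by (F4) we need only check the Beck–Chevalley maps. In the variable $\mathcal C$ they are invertible because the limits are finite.

For monotone maps $f$ and $g$, the Beck–Chevalley map at $(S,R)$ is restriction of limits along $\operatorname{sd}q$, where $q\colon S\times R\to fS\times gR$. This functor is initial if, for each chain $\tau$ in the target, the poset $\{\sigma:q\sigma\supset\tau\}$ is contractible. The map $\sigma\mapsto\sigma\cap q^{-1}\tau$ deformation retracts this poset onto $\{\sigma:q\sigma=\tau\}$. The latter is the face poset of the fibre of $|q|$ over the barycentre of $\tau$, cut into polytopes by the simplices of $|S\times R|$. This fibre is nonempty and convex, because $|q|$ is an affine surjection between products of simplices. (This is the familiar argument for simple maps; compare [WJR].)

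Taking limits over all $\Delta^n\to X$ and $\Delta^m\to Y$, and using (F3), we obtain a natural functor
$$\mathrm{Fun}(\operatorname{sd}(X\times Y),\mathcal C)\to\mathrm{Fun}(\operatorname{sd}X\times\operatorname{sd}Y,\mathcal C).$$
Give each $\Delta^n$ and $\Delta^m$ the decoration pulled back from $X$ or $Y$. On either side, a functor satisfies the cartesian conditions exactly when all its restrictions do. So our functor restricts on these subcategories to a limit of equivalences. ∎

**Proposition 7.** *$\mathrm{Map}(X,\mathrm{Span}_\infty(\mathcal C))\simeq\mathrm{Cart}(X,\mathcal C)^\simeq$, naturally in $X$.*

*Proof.* Let $J^a$ be the nerve of the contractible groupoid on $\{0,\dots,a\}$. For a quasi-category $\mathcal E$, the simplicial set $\mathrm{Hom}(J^\bullet,\mathcal E)$ models the core $\mathcal E^\simeq$ [JT, §1]. Consider the bisimplicial set
$$M_{a,b}=\mathrm{Hom}\big(\Delta^b_\sharp\times X,\mathrm{Span}_\infty(\mathcal C^{J^a})\big)=\mathrm{Hom}\big(J^a,\mathrm{Cart}(\Delta^b_\sharp\times X,\mathcal C)\big).$$
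We show that it is homotopically constant in each direction.

Evaluation $\mathcal C^{J^a}\to\mathcal C$ is a trivial fibration. It remains one after applying $\mathrm{Span}_\infty$, since $\operatorname{sd}$ preserves monomorphisms and equivalences reflect limits. So $M_{0,\bullet}\to M_{a,\bullet}$ is a weak equivalence.

Next, $\Delta^b_\sharp\times X=\Delta^b_\sharp\otimes X$. Also $\mathrm{Cart}(\Delta^b_\sharp,\mathcal E)\simeq\mathcal E$, since it consists of the functors inverting all arrows of the contractible poset $\operatorname{sd}[b]$. By Proposition 6, $M_{\bullet,0}\to M_{\bullet,b}$ is a weak equivalence.

Thus both maps $M_{0,\bullet}\to\operatorname{diag}M\leftarrow M_{\bullet,0}$ are weak equivalences. By Proposition 3 and (F1), the outer terms are the two spaces in the statement. ∎

The right side of Proposition 7 is functorial in $\mathcal C\in\mathrm{Cat}^{\rm lex}$. As in [GHS], the Yoneda lemma makes $\mathrm{Span}_\infty$ a functor $\mathrm{Cat}^{\rm lex}\to\mathrm{Cat}_\infty$, and Proposition 7 is then natural in $\mathcal C$. Applying the proposition to every $\mathcal C^{[k]}$ shows that $\mathrm{Cart}(-,\mathcal C)$ sends weak equivalences to equivalences of categories.

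**Proposition 8.** *If the complicial set $Y$ presents $\mathcal D$, then $\mathrm{Fun}^{\rm cart}(\mathrm{SD}(\mathcal D),\mathcal C)\simeq\mathrm{Cart}(Y,\mathcal C)$, naturally in $Y$ and $\mathcal C$.*

*Proof.* For a presheaf of spaces $W$ on $t\Delta$, put $H(W)=\lim_{T\to W}\mathrm{Cart}(T,\mathcal C)$, where $T$ ranges over $t\Delta$. The functor $H$ sends colimits to limits. By the definition of $\mathrm{SD}$,
$$\mathrm{Fun}^{\rm cart}(\mathrm{SD}(\mathcal D),\mathcal C)\simeq H(\mathrm{Map}(-,Y)).$$
For any decorated $E$, the forgetful functor $t\Delta_{/E}\to\Delta_{/E}$ of ordinary slice categories has the left adjoint $(-)_\flat$, so it is cofinal. Hence (F3) gives $H(\mathrm{Hom}(-,E))\simeq\mathrm{Cart}(E,\mathcal C)$.

By (F1), $\mathrm{Map}(-,Y)$ is the geometric realization of the presheaves $\mathrm{Hom}(-,Y^{\Delta^b_\sharp})$. Therefore
$$H(\mathrm{Map}(-,Y))\simeq\lim_{[b]\in\Delta}\mathrm{Cart}(Y^{\Delta^b_\sharp},\mathcal C)\simeq\mathrm{Cart}(Y,\mathcal C),$$
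because each $Y\to Y^{\Delta^b_\sharp}$ is a weak equivalence. ∎

**Proof of the theorem.** The first assertion is Proposition 3. Let the complicial set $Y$ present $\mathcal D$. By (F2) and Propositions 6–8,
$$\begin{aligned}
\mathrm{Map}\big(X,\mathrm{Fun}^{\rm oplax}(\mathcal D,\mathrm{Span}_\infty\mathcal C)\big)
&\simeq\mathrm{Map}(X\otimes Y,\mathrm{Span}_\infty\mathcal C)\\
&\simeq\mathrm{Cart}(X\otimes Y,\mathcal C)^\simeq\\
&\simeq\mathrm{Cart}(X,\mathrm{Cart}(Y,\mathcal C))^\simeq\\
&\simeq\mathrm{Map}\big(X,\mathrm{Span}_\infty\mathrm{Fun}^{\rm cart}(\mathrm{SD}(\mathcal D),\mathcal C)\big).
\end{aligned}$$
These equivalences are natural in $X$, $Y$ and $\mathcal C$. Every term inverts weak equivalences in $X$ and $Y$, so they descend to the localization $\mathrm{Cat}_\infty$. The Yoneda lemma finishes the proof. ∎

The right side of Proposition 6 is symmetric in $X$ and $Y$. So the same formula holds for the right adjoint of $\mathcal D\otimes-$, that is, for lax transformations.

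## 5. Comparison with iterated spans

The introduction of [GHS] also describes $\mathrm{Span}_\infty(\mathcal C)$ as the colimit of Haugseng's categories $\mathrm{Span}_k(\mathcal C)$. We deduce this from Propositions 6 and 7. Nothing above depends on this section.

Let $\mathrm{Tw}[a]$ be the poset of intervals $(i,j)$ in $[a]$, under reverse inclusion. A functor on it is *cartesian* if $F(i,l)\simeq F(i,j)\times_{F(j,j)}F(j,l)$ whenever $i<j<l$. The spaces of functors $\mathrm{Tw}[a_1]\times\dots\times\mathrm{Tw}[a_k]\to\mathcal C$ that are cartesian in each variable form a $k$-uple Segal space $\mathrm{SPAN}_k(\mathcal C)$. Haugseng's $\mathrm{Span}_k(\mathcal C)$ is its underlying $k$-fold Segal space, which is complete [Ha, §5 and Corollary 8.5].

To change models we cite two general results.

- Complicial sets are equivalent to the Segal models [L1], and Verity's Gray product agrees with the model-independent one (see [L2, §1] and the introduction of [LR]).
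- For $\mathcal E\in\mathrm{Cat}_\infty$, the underlying $k$-fold Segal space of $(a_1,\dots,a_k)\mapsto\mathrm{Map}([a_1]\otimes\dots\otimes[a_k],\mathcal E)$ is naturally the maximal sub-$(\infty,k)$-category $\mathcal E^{\le k}$ [KN, Theorem A and §1.2].

**Corollary 9.** *$\mathrm{Span}_\infty(\mathcal C)^{\le k}\simeq\mathrm{Span}_k(\mathcal C)$, and $\mathrm{Span}_\infty(\mathcal C)\simeq\operatorname{colim}_k\mathrm{Span}_k(\mathcal C)$.*

*Proof.* The category $[a]$ is presented by $\Delta^a$ with all simplices of dimension at least $2$ thin. By Lemma 2 with $|T|=3$, a functor is cartesian on it exactly when (4) holds for every inner vertex $v$ of every chain $\sigma$. Suppose that all deletions of inner vertices are inverted. Then the pullback condition is automatic for $|\sigma|>3$, since two parallel arrows of the square are invertible.

The natural map $\operatorname{sd}[a]\to\mathrm{Tw}[a]$, $\sigma\mapsto(\min\sigma,\max\sigma)$, has the fully faithful left adjoint $(i,j)\mapsto[i,j]$. So it is the localization at deletions of inner vertices. Hence $\mathrm{Cart}([a],\mathcal C)$ is the category of cartesian functors on $\mathrm{Tw}[a]$. Propositions 6 and 7 now give
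$$\mathrm{Map}([a_1]\otimes\dots\otimes[a_k],\mathrm{Span}_\infty\mathcal C)\simeq\mathrm{SPAN}_k(\mathcal C)_{a_1,\dots,a_k},$$
naturally in the $[a_i]$ and in $\mathcal C$. This proves the first assertion.

These equivalences are compatible with setting $a_k=0$, hence with the inclusions $\mathrm{Span}_{k-1}(\mathcal C)\to\mathrm{Span}_k(\mathcal C)$. The second assertion follows because every $\mathcal E$ is the colimit of the $\mathcal E^{\le k}$. ∎
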